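# A short proof that continuous Markov fake Brownian motions exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beiglböck, Lowther, Pammer and Schachermayer proved that there is a continuous Markov martingale with Brownian marginals that is not strongly Markov. We give a short proof using only textbook facts about Brownian motion. The process is an explicit functional of one Brownian path. One time-reversal identity gives its marginals and, together with Itô's formula, its martingale property. The strong Markov property fails at the first zero after time 1.

## 1. Introduction

Let $X$ be a continuous process adapted to a filtration $(\mathcal F_t)$. It is *Markov* if, for every $t$, the conditional law of $(X_{t+r})_{r\ge0}$ given $\mathcal F_t$ is a measurable function of $X_t$. The *strong Markov* property requires at least the following (compare [8, Definition 1.1]): for every finite stopping time $\tau$, every $r\ge0$ and every bounded Borel $g$,

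$$
E[g(X_{\tau+r})\mid\mathcal F_\tau]\ \text{ is a.s. a Borel function of }(\tau,X_\tau). \tag{SM}
$$

**Theorem.** *There is a real process $(X_t)_{t\ge0}$ with continuous paths such that:*

1. *$X_t\sim N(0,t)$ for every $t\ge0$;*
2. *$X$ is a martingale;*
3. *$X$ is Markov;*
4. *$X$ is not strongly Markov: (SM) fails at the finite stopping time $\tau=\inf\{t\ge1:X_t=0\}$.*

*These statements hold both for the natural filtration of $X$ and for its completed, right-continuous version.*

### Previous results

Hamza and Klebaner [5] asked for martingales other than Brownian motion that have Brownian marginals. Discontinuous Markov examples appear in [5, 10], and continuous non-Markov examples in [1, 6, 11]. Lowther [8] proved that no continuous strong Markov example exists.

The existence of a continuous Markov example is the main theorem of Beiglböck, Lowther, Pammer and Schachermayer [2, Theorem 1.1]. They give two proofs, and I know of no later, simpler one.

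* The first [2, §§2–5] builds a process from "lazy" and "busy" particles. It identifies the marginals through a random walk computation and two successive limits in Skorokhod space.
* The second [2, §6] splits the Gaussian law into two mutually singular symmetric parts, fits a continuous martingale to the dilations of each part, and mixes the two. It is brief because it invokes Lowther's existence and uniqueness theorem for strong Markov martingales with given marginals [8, Theorem 1.3]. Existence in that theorem rests on Skorokhod embeddings, weak compactness and the limit theory of [9]. Uniqueness, which rules out the strong Markov property for the mixture, rests on a generalized backward equation.

The survey [3] gives a more accessible proof of Lowther's existence statement under additional assumptions, still by passing to a limit.

### What is new

The contribution is a direct proof. It uses no approximation, no compactness argument, no forward or backward equation, and no theorem on fitting martingales to marginals. It also locates the failure of the strong Markov property at a hitting time of $X$ itself, without a uniqueness theorem or a second copy of the process.

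The singular splitting of the Gaussian law is taken from [2, §6]. The other ingredients are classical:

* the construction of a diffusion from its scale function and speed measure [7];
* Lamperti's change of variables $X_t=\sqrt t\,Y_{\log t}$;
* the formula for a diffusion with linear drift and prescribed invariant density [4], whose self-similar counterpart appears in [10].

The observation behind the proof is that the last formula, once written in terms of scale and speed, needs no regularity of the density.

### Facts used

Besides basic stochastic calculus and the recurrence and strong Markov property of Brownian motion $B$, we use two standard facts [12, Chapter VI, §§1–2].

**(F1)** Brownian motion has jointly continuous local times $L^x_u$. Almost surely, $\int_0^u k(B_v)\,dv=\int k(x)L_u^x\,dx$ for all $u$ and all Borel $k\ge0$. For each $x$, $L^x_\infty=\infty$ a.s.

**(F2)** Itô's formula $dh(B)=h'(B)\,dB+\frac12h''(B)\,du$ holds when $h$ is $C^1$ and $h'$ is Lipschitz. Here $h''$ is any Borel version of the almost everywhere derivative of $h'$. This is the Itô–Tanaka formula combined with (F1).

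Throughout, intervals have positive length, and integrals without limits are over $\mathbb R$.

## 2. A lemma on Brownian clocks

The following is a form of the classical invariance of the speed measure. Under $P_x$, let $B$ be a Brownian motion started at $x$.

**Lemma.** *Let $\rho\ge0$ be a bounded Borel function with positive integral over every interval. Then $A_u=\int_0^u\rho(B_v)\,dv$ is $P_x$-a.s. an increasing homeomorphism of $[0,\infty)$. Its inverse $\sigma$ satisfies, for all $s>0$ and all Borel $k\ge0$,*

$$
\int\rho(x)\,E_x\Big[\int_0^{\sigma_s}k(B_u)\,du\Big]dx=s\int k(x)\,dx. \tag{1}
$$

*Proof.* Clearly $A$ is continuous. For $u<v$, the function $x\mapsto L_v^x-L_u^x$ is continuous and nonnegative, with integral $v-u$. It is therefore positive on an interval, and (F1) gives $A_v>A_u$. Also $A_\infty=\int\rho(x)L^x_\infty\,dx=\infty$ a.s.

Write $Q[\cdot]=\int E_x[\cdot]\,dx$. Since the heat kernel is symmetric, for fixed $u$ the paths $(B_v)_{v\le u}$ and $(B_{u-v})_{v\le u}$ have the same law under the $\sigma$-finite measure $Q$. This reversal exchanges $B_0$ and $B_u$ and leaves $A_u$ unchanged. By Tonelli's theorem, the left side of (1) is therefore

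$$
\begin{aligned}
\int_0^\infty Q\big[\rho(B_0)\,k(B_u)\,\mathbf 1_{\{A_u<s\}}\big]\,du
&=\int_0^\infty Q\big[k(B_0)\,\rho(B_u)\,\mathbf 1_{\{A_u<s\}}\big]\,du\\
&=Q\Big[k(B_0)\int_0^\infty\mathbf 1_{\{A_u<s\}}\,dA_u\Big]
=s\int k(x)\,dx. \qquad\square
\end{aligned}
$$

## 3. The construction

**Two sets.** Partition $\mathbb R$ into Borel sets $S_0,S_1$, each symmetric about $0$ and of positive Lebesgue measure in every interval.

Such sets are well known (compare [13]). To build them, list the open intervals $I_n\subset(0,\infty)$ with rational endpoints. In $I_n$ choose two disjoint fat Cantor sets $C_n,D_n$ that avoid all those chosen earlier. This is possible because the earlier ones have closed, nowhere dense union. Take $S_1=\bigcup_n(C_n\cup-C_n)$ and $S_0=\mathbb R\setminus S_1$.

**Two changes of scale.** Let $\varphi$ be the standard normal density. For $i=0,1$ put

$$
f_i=\varphi\,\mathbf 1_{S_i},\qquad a_i(y)=\int_y^\infty zf_i(z)\,dz .
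$$

The function $a_i$ is Lipschitz. It is even because $f_i$ is even, and hence $0<a_i\le\varphi$. Thus $y\mapsto\int_0^y dz/a_i(z)$ is an increasing $C^1$ diffeomorphism of $\mathbb R$ fixing $0$. Let $h_i$ be its inverse. Then $h_i'=a_i(h_i)$ is bounded and Lipschitz. Put

$$
\rho_i=f_i(h_i)\,h_i' .
$$

The map $h_i$ carries the measure $\rho_i(x)\,dx$ to $f_i(y)\,dy$. In particular, the bounded function $\rho_i$ satisfies the hypothesis of the Lemma.

Substitution in the definition of $a_i$ gives $h_i'(x)=\int_x^\infty h_i(v)\rho_i(v)\,dv$. It also gives $\int (h_i')^2=\int a_i$. Therefore

$$
h_i''+\rho_ih_i=0\ \text{ a.e.},\qquad \int h_i'(x)^2\,dx\le1. \tag{2}
$$

**The process.** Let $W$ be a Brownian motion started at $0$, with completed, right-continuous filtration $(\mathcal W_t)$. Let $\xi\in\{0,1\}$ be the index for which $W_1\in S_\xi$. Define

$$
B_u=h_\xi^{-1}(W_1)+W_{1+u}-W_1,\qquad
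A_u=\int_0^u\rho_\xi(B_v)\,dv,\qquad \sigma=A^{-1},
$$

and

$$
Y_s=h_\xi(B_{\sigma_s}),\qquad
X_t=\begin{cases}W_t,&0\le t\le1,\\[2pt] \sqrt t\;Y_{\log t},&t\ge1.\end{cases}
$$

The process $B$ is a Brownian motion in the filtration $\mathcal G_u=\mathcal W_{1+u}$. The pair $(\xi,B_0)$ is $\mathcal G_0$-measurable, and $P(\xi=i,\,B_0\in dx)=\rho_i(x)\,dx$.

By the Lemma, $\sigma$ is well defined and continuous off a null set, which we discard. Since $Y_0=W_1$, the process $X$ has continuous paths. Identity (1) becomes

$$
E\Big[\mathbf 1_{\{\xi=i\}}\int_0^{\sigma_s}k(B_u)\,du\Big]=s\int k(x)\,dx,\qquad i=0,1. \tag{3}
$$

## 4. Proof of the theorem

Put $\mathcal H_t=\mathcal W_t$ for $t\le1$ and $\mathcal H_t=\mathcal G_{\sigma_{\log t}}$ for $t\ge1$. The $\sigma_s$ form a continuous increasing family of $(\mathcal G_u)$-stopping times. So $(\mathcal H_t)$ is a complete, right-continuous filtration to which $X$ is adapted.

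Let $(\mathcal F_t)$ be either filtration named in the theorem. Then $\mathcal F_t\subset\mathcal H_t$. By the tower property, it suffices to prove statements 2 and 3 for $(\mathcal H_t)$.

### Step 1. Marginals

Let $g\ge0$ be bounded and continuous. Take $k=g(h_i)\rho_i$ in (3) and substitute $r=A_u$:

$$
\int_0^sE\big[\mathbf 1_{\{\xi=i\}}\,g(Y_r)\big]\,dr=s\int g(y)f_i(y)\,dy .
$$

The integrand on the left is continuous in $r$. Differentiating in $s$ gives $P(\xi=i,\,Y_s\in dy)=f_i(y)\,dy$. Hence, for every $s\ge0$,

$$
Y_s\sim N(0,1)\qquad\text{and}\qquad \xi=\mathbf 1_{S_1}(Y_s)\ \text{ a.s.} \tag{4}
$$

In particular, $X_t\sim N(0,t)$ for every $t$.

### Step 2. Martingale property

Let $M_u=e^{A_u/2}h_\xi(B_u)$, so that $X_{e^s}=M_{\sigma_s}$. Apply (F2) and the product rule on each event $\{\xi=i\}\in\mathcal G_0$. The drift vanishes by (2), leaving

$$
M_u=W_1+\int_0^ue^{A_v/2}\,h_\xi'(B_v)\,dB_v .
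$$

By (3) with $k=(h_i')^2$, and by (2),

$$
E\langle M\rangle_{\sigma_s}\le e^s\,E\int_0^{\sigma_s}h_\xi'(B_u)^2\,du\le 2se^s .
$$

Thus $M$ stopped at $\sigma_s$ is an $L^2$-bounded martingale. By optional stopping, $(M_{\sigma_s})_{s\ge0}$ is a $(\mathcal G_{\sigma_s})$-martingale. So $X$ is an $(\mathcal H_t)$-martingale on $[1,\infty)$. It equals $W$ on $[0,1]$, so it is a martingale on $[0,\infty)$.

### Step 3. Markov property

For $t<1$, the path of $X$ from time $t$ on is a measurable function of the path of $W$ from time $t$ on. The Markov property of $X$ at $t$ therefore follows from that of $W$.

Now let $t=e^s\ge1$. Given $\mathcal G_{\sigma_s}$, the process $B_{\sigma_s+\cdot}$ is a Brownian motion started at $h_\xi^{-1}(Y_s)$. Its clock is

$$
\int_0^u\rho_\xi(B_{\sigma_s+v})\,dv=A_{\sigma_s+u}-s,
$$

whose inverse is $r\mapsto\sigma_{s+r}-\sigma_s$. Hence $Y_{s+\cdot}$ is obtained from $(\xi,B_{\sigma_s+\cdot})$ exactly as $Y$ is obtained from $(\xi,B)$.

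The conditional law of $Y_{s+\cdot}$ given $\mathcal G_{\sigma_s}$ is therefore a measurable function of $(\xi,Y_s)$, and this function does not depend on $s$. By (4), it is a function of $Y_s$ alone. This proves that $X$ is Markov. Together with (4), it also shows that

$$
(\xi,Y_{s+\cdot})\ \text{ has the same law for every }s\ge0. \tag{5}
$$

### Step 4. Failure of the strong Markov property

Let $R=\inf\{s\ge0:Y_s=0\}$, so that $\tau=e^R$. Almost surely $0<R<\infty$, because $Y_0\ne0$, $B$ hits $0$, and $h_\xi(0)=0$. Suppose that (SM) holds at $\tau$.

*First, $\xi$ must be a function of $R$.* By (4) and Fubini's theorem, almost surely $\xi=\mathbf 1_{S_1}(X_t/\sqrt t)$ for almost every $t\ge1$. Write $t=\tau+r$ and use Fubini's theorem again. This gives a deterministic $r>0$ such that

$$
\xi=\mathbf 1_{S_1}\big(X_{\tau+r}/\sqrt{\tau+r}\,\big)\quad\text{a.s.} \tag{6}
$$

Since $X_\tau=0$, (SM) and the monotone class theorem show that $E[G(\tau,X_{\tau+r})\mid\mathcal F_\tau]$ is a function of $\tau$ for every bounded Borel $G$. By (6), this applies to $E[\xi\mid\mathcal F_\tau]$. But $\xi=\mathbf 1_{S_1}(X_1)$ is $\mathcal F_\tau$-measurable. Thus $\xi=\psi(R)$ a.s. for some deterministic Borel function $\psi$.

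*Second, this contradicts stationarity.* Let $R_s=\inf\{v\ge0:Y_{s+v}=0\}$. By (5), for each $s$ we have $\xi=\psi(R_s)$ a.s. Moreover, $R_s=R-s$ whenever $s<R$. By Fubini's theorem, almost surely

$$
\psi(v)=\xi\quad\text{for Lebesgue-almost every }v\in(0,R).
$$

Both values of $\xi$ have positive probability, and $R>0$. So on some interval $(0,\varepsilon)$ the function $\psi$ equals $0$ almost everywhere and also equals $1$ almost everywhere. This contradiction completes the proof. $\square$

## 5. Remarks

**The other normalization.** The first construction in [2] has marginals $N(0,1+t)$. The process $(X_{1+t})_{t\ge0}$ gives that version of the theorem, by the same proof with the stopping time $\tau-1$.

**Where the formulas come from.** This remark is motivation only. For a smooth, positive, centered density $f$, put $a(y)=\int_y^\infty zf(z)\,dz$. The diffusion with drift $-y/2$ and invariant density $f$ is, as in [4],

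$$
dY=-\tfrac12Y\,ds+\sqrt{a(Y)/f(Y)}\;d\beta,
$$

where $\beta$ is a Brownian motion. This drift makes $e^{s/2}Y_s$ a local martingale.

For $f=f_i$, the diffusion coefficient is infinite on a set of positive measure in every interval. However, the scale function $\int_0^y dz/a_i(z)$ and the speed measure, proportional to $f_i(y)\,dy$, remain well defined. They are all that the construction uses.
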